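\documentstyle[prl,aps,multicol]{revtex}
\begin{document}
\draft

\title{The square-root law for the macroscopic states \\
of a globally coupled logistic map}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We count the cluster structures realized by stable periodic orbits of $N$ globally coupled logistic maps, at parameters independent of $N$. Their number cannot exceed $\exp\sqrt{c_{max}N}$, with $c_{max}=2\pi^2/3$. We prove that this ceiling is optimal. For every $\delta>0$, at generic parameters in an open set, the number exceeds $\exp\sqrt{(1-\delta)c_{max}N}$ for infinitely many $N$. In a second, explicit, region it exceeds $\exp[\gamma(N/\ln N)^{1/4}]$ for all large $N$. Every state counted is reached with positive probability from random initial conditions.
\end{abstract}

\pacs{05.45.+b, 05.90.+m}

\begin{multicols}{2}
A glass can freeze into an enormous number of different states, and the growth of this number with the size of the sample is a basic measure of its complexity \cite{sping}. In spin glasses the multiplicity comes from quenched disorder. It is natural to ask how much of it can be produced by a deterministic rule acting on identical elements.

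The standard testing ground is Kaneko's globally coupled map \cite{Kan},
\begin{equation}
x_i(n+1)=(1-\epsilon)f(x_i(n))+{\epsilon\over N}\sum_{j=1}^N f(x_j(n)),
\end{equation}
with $f(x)=1-ax^2$. An attractor divides the network into clusters of coinciding elements. The list of their sizes, a partition of $N$, is its macroscopic state. The number of partitions is \cite{HR}
\begin{equation}
\label{eq:hr}
{\cal N}_p(N)\simeq{e^{\sqrt{c_{max}N}}\over 4N\sqrt3},\qquad c_{max}={2\pi^2\over3}.
\end{equation}
Crisanti, Falcioni and Vulpiani \cite{CFV} drew initial conditions uniformly in $[-1,1]^N$ and measured the entropy $S(N)$ of the final macroscopic state. For $\epsilon=0.1$ and $1.5<a<1.7$ they found numerically $S^2\simeq c(a)N$, and they noted the bound $c(a)\le c_{max}$.

Later simulations left it unclear whether such growth survives at large $N$. In another part of the phase diagram the many-cluster states proved to be transients \cite{MM,Abr}. Manrubia, Bastolla and Mikhailov \cite{MBM} found that the number of attractors reached from uniform initial data grows as a power of $N$. For two maps, arbitrarily many stable orbits were obtained in Ref. \cite{CFM} by letting $\epsilon\to0$. We know of no proof that, at fixed $a$ and $\epsilon$, the number of macroscopic states can outgrow every power of $N$.

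In this Letter we give such a proof, with the optimal exponent and a constant arbitrarily close to the optimal one. Let ${\cal N}_*(N)$ be the number of partitions of $N$ that are the cluster structure of a linearly stable periodic orbit in $[-1,1]^N$. Each of these states has an open basin, hence positive probability in the ensemble of Ref. \cite{CFV}. Our results are:
\begin{enumerate}
\item For every $\delta\in(0,1)$ there is a nonempty open set $\Omega$ of parameters, with $\epsilon>0$ and $a$ near $1.6976$, such that on a residual subset of $\Omega$
\begin{equation}
\label{eq:main}
{\cal N}_*(N)\ge{\textstyle{1\over2}}\,{\cal N}_p(\lceil(1-\delta)N\rceil)
\end{equation}
for infinitely many $N$. In particular,
\[
(1-\delta)c_{max}\le\limsup_{N\to\infty}{[\ln{\cal N}_*(N)]^2\over N}\le c_{max}.
\]
\item Let $a=7/4+\xi\epsilon$ with $9/2<\xi<6$, and let $\epsilon>0$ be below a threshold that is locally uniform in $\xi$. Then there is $\gamma>0$ such that, for all large $N$,
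\[
\ln{\cal N}_*(N)\ge\gamma\,(N/\ln N)^{1/4}.
\]
\end{enumerate}
We stress that ${\cal N}_*$ counts states without weighting them. We obtain no lower bound on $S(N)$, and our couplings are fixed but weak.

The clusters will form a queue in an intermittent channel \cite{PM} of length $p$. The difficulty is that the channel amplifies their feedback through the mean field by a factor $p^2$. For the second result we keep the queue light and use the size of a heavy cluster as a bifurcation parameter, as in Refs. \cite{Kan,Abr}. The heavy clusters form a period-three state of the kind observed in Ref. \cite{SK}. For the first result almost the whole network joins the queue, and we use the remaining elements to cancel its feedback. That argument employs rescaling near a homoclinic tangency \cite{GS} and Newhouse's category argument \cite{New}.

We work with $u=-a(1-\epsilon)x$, in which the map is
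\begin{equation}
\label{eq:u}
u_i(n+1)=u_i(n)^2+b+Km(n),\quad m={1\over N}\sum_j u_j^2,
\end{equation}
with $b=-a(1-\epsilon)$ and $K=\epsilon/(1-\epsilon)$. All our orbits have $u<1.4$, so $x>-1$. Since $x\le1$ after any iteration, they lie in the cube. Brackets denote averages over a group of elements, and $C$ denotes constants independent of $N$, $p$ and the flight time $\tau$ introduced below.

We start with the queue. The third iterate $g_*$ of $y^2-7/4$ satisfies
\[
g_*(y)-y=\Big(y^2-y-{7\over4}\Big)\Big(y^3+{y^2\over2}-{9y\over4}-{1\over8}\Big)^2 .
\]
The zeros $P_0\simeq-0.055$, $P_1\simeq-1.747$, $P_2\simeq1.302$ of the cubic form a marginal 3-cycle. Between its critical points $-0.654$ and $0$, the map $g_*$ increases from the value $-7/4$ and lies below the diagonal except at $P_0$. Hence the orbit of $0$ decreases to $P_0$, and every point of $[-7/4,P_0)$ has preimages increasing to $P_0$. One such point is mapped to $0$, because $g_*(-7/4)<0<g_*(-\sqrt7/2)$. The slope there is nonzero, since $0$ is not periodic.

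In a small interval around $P_0$, the channel, we can thus fix an iterate $y_{in}>P_0$ of $0$ and a nondegenerate preimage $y_{out}<P_0$ of $0$. Both persist for every $g$ that is $C^3$-close to $g_*$ and has $g'(0)=0$. Let $\mu$ be the minimum of $V(y)=y-g(y)$ in the channel, attained at $\bar y$. For $\mu\le0$ the orbit of $y_{in}$ never reaches $y_{out}$. For small $\mu>0$, $V$ is comparable to $\mu+(y-\bar y)^2$, and the passage takes a time of order $\int dy/V\sim\mu^{-1/2}$.

Consider a continuous family of such maps in which $\mu$ goes from $0$ to a fixed positive value. By the intermediate value theorem, for every large $p$ it contains a map for which the orbit of $y_{in}$ hits $y_{out}$ and $0$ has period $p$. Call this cycle $Y_n$, with $Y_0=0$. Put $v_n=V(Y_n)$ during the passage, and $v_n=1$ at the boundedly many other times. In the channel $V(g(y))=V(y)[g'(y)+O(V(y))]$, and the steps $V$ add up to a bounded length. Therefore, for $0\le n-k\le p$,
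\begin{eqnarray}
\label{eq:chan}
&&\Big|\prod_{l=k}^{n-1}g'(Y_l)\Big|\le C\,{v_n\over v_k},\qquad v_n\ge{1\over Cp^2},\nonumber\\
&&\sum_{n=1}^p v_n\le C,\qquad\sum_{n=1}^p|Y_n-\bar y|\le C\ln p .
\end{eqnarray}

Now take any number of elements obeying the permutation symmetric system
\begin{equation}
\label{eq:sys}
y_i'=g(y_i)+h_i(U,y),\qquad U'=H(U,y),
\end{equation}
where primes on variables denote the next time step and $U$ collects all other variables. Let $y^\circ=\bar y+O(1/p)$. Suppose that, for $|U|\le U_0$ and all $y_i$ near the cycle,
\begin{eqnarray}
\label{eq:hyp}
&&|\partial_UH|\le q<1,\qquad|\partial_Uh_i|\le B,\nonumber\\
&&|H(0,y)|+|h_i(0,y)|\le\sigma\big(\langle|y-y^\circ|\rangle+1/p\big),\nonumber\\
&&|\partial_yH\,\delta y|+|\partial_yh_i\,\delta y|\le\sigma\big(\langle|\delta y|\rangle+\max_l|\delta y_l|/p\big)\nonumber\\
&&\hspace{32mm}+\,B(|U|+\sigma)|\delta y_i| .
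\end{eqnarray}
We claim that, if $\sigma p^2\ln p$ is below a constant depending only on $q$, $B$ and $U_0$, then {\it for every assignment of phases $\phi_i$ modulo $p$ there is a linearly stable periodic orbit with $y_i(n)$ near $Y_{n+\phi_i}$, on which two elements coincide exactly when their phases do.}

To prove this, write $y_i(n)=Y_{n+\phi_i}+e_i(n)$ and let $|e|_*=\sup|e_i(n)|/v_{n+\phi_i}$. For a sequence $h$, let $\|h\|$ be the supremum of $\sum|h(n)|$ over $p$ consecutive times. Take $e$ periodic with $|e|_*\le\Delta$. The equation for $U$ then has a unique periodic solution, and (\ref{eq:chan}), (\ref{eq:hyp}) give
\[
\|U\|+\|h_i\|\le C\sigma\ln p,\qquad\|\delta h_i\|\le C\sigma\ln p\,|\delta e|_* .
\]
The equation for $y_i$ reads $e_i'=g'(Y)e_i+r_i$, with $r_i=h_i+O(e_i^2)$. Since $g'(Y_0)=0$, it expresses $e_i(n)$ through the last $p$ values of $r_i$, and
\[
{|e_i(n)|\over v_{n+\phi_i}}\le C\sum_{k=n-p}^{n-1}{|r_i(k)|\over v_{k+1+\phi_i}} .
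\]
This defines a map sending $e$ to a sequence of norm at most $C(\Delta^2+\sigma p^2\ln p)$, with derivative at most $C(\Delta+\sigma p^2\ln p)$. For small $\Delta$, and then small $\sigma p^2\ln p$, it is a contraction of the ball. Its fixed point is the required orbit.

By uniqueness and symmetry, elements with equal phases coincide. The others do not, because $Y_0$ is at a finite distance from the rest of the cycle. A Floquet multiplier of modulus at least one would give a nonzero solution of the linearized equations that is bounded for $n\le0$. Our estimates involve only the past, so they apply to it and yield $|\delta e|_*\le|\delta e|_*/2$. Thus $\delta e=0$, and then $\delta U=0$. This proves the claim.

We can now establish the second result. Define weights by $\pi_{t-1}=2P_t\pi_t$ and $\sum\pi_t=1$, with $t$ modulo 3. If the constant term of the map is $-7/4+\delta b_t$ at the step leaving $P_t$, the third iterate near $P_r$ is, to leading order,
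\[
u\mapsto u+A_r\Big[(u-P_r)^2+A_r'\sum_t\pi_t\,\delta b_t\Big],
\]
with $A_r\ne0$ and $A_r'>0$. Let $E_d=\sum_t\pi_tP_{t+d}^2$. The recursion for $\pi_t$ gives $E_0={1\over2}\sum\pi_tP_{t+1}={1\over2}(E_0-7/4)$ and $E_2=\sum\pi_tP_t+7/4=9/4$. Hence $E_0=-7/4$, and $\sum P_t^2=19/4$ gives $E_1=17/4$.

Place fractions $1-w$ and $w$ of the network near $P_1$ and $P_2$. An element starting near $P_r$ feels $\sum\pi_t\delta b_t\simeq KD_r$, where
\[
D_0=6-\xi-2w,\quad D_1=6w-\xi,\quad D_2=4-\xi-4w .
\]
For $9/2<\xi<6$, $D_0$ vanishes at $w=3-\xi/2\in(0,1)$, and there $D_1,D_2<0$. With $u=P_r+\sqrt K X_r$, the two groups obey
\[
X_r'=X_r+\sqrt K\,[A_r(X_r^2+A_r'D_r)+O(\sqrt K)] .
\]
The implicit function theorem gives a period-three state that is stable both to rigid displacements of the clusters and to their splitting. For a test element near $P_0$, $\mu$ is proportional to $K[D_0+O(\sqrt K)]$, so it has a simple zero $w_*$. We fix $\epsilon$, and take for $y^\circ$ the value of $\bar y$ at $w_*$.

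Now transfer $p^2$ elements, a fraction $\eta=p^2/N$, from the first group to the queue. As a reference, imagine them reset to $y^\circ$ every three steps. The period-three state persists and defines the return map $g$ of a test element. Choose a real $w$, within $O(p^{-2}+\eta)$ of $w_*$, for which $g$ has the cycle $Y_n$. Give the second cluster $\lfloor wN\rfloor$ elements.

Let $U$ be the deviation of the heavy elements from the reference state. Their linearized map acts separately on the two group means and on the fluctuations about them. It is therefore a contraction in a norm equivalent to the supremum norm, uniformly in $N$. The queue enters the mean field with total weight $\eta$, and the rounding error is $O(1/N)$. So (\ref{eq:hyp}) holds with $\sigma=C\eta$, and we may take $p$ to be a small multiple of $(N/\ln N)^{1/4}$. Every partition of $p^2$ into $p$ parts is then realized, together with the same two heavy clusters. There are at least
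\[
{1\over p!}{p^2-1\choose p-1}=e^{(2-o(1))p}
\]
such partitions, which proves the second result.

We turn to the first result. Its first step produces two groups, $S$ and $D$, each acting on the other but hardly on itself. Let $\alpha$ be the negative fixed point of $u^2+b$, and let $O_t$ be the orbit of $0$. Take the parameter $b_M\simeq-1.6976$ at which $O_5=-\alpha$, so that $O_6=\alpha$. The multiplier of $\alpha$ is $\lambda\simeq-1.79$. Put $\Pi_t=\prod_{l=1}^t2O_l$ and, for a bounded sequence $Q$,
\[
J=\sum_{t\ge0}{1\over\Pi_t}\simeq0.70,\qquad E[Q]={1\over J}\sum_{t\ge0}{Q_t^2\over\Pi_t}.
\]
The computation that gave $E_0$ shows that $E[O]=b_M$.

This map is not renormalizable, since that would require $O_2\le-\alpha$. For a nonrenormalizable quadratic map whose critical orbit falls on a repelling point, the iterates of any subinterval of $[O_1,O_2]$ eventually cover it \cite{dMvS}. Hence $0$ has a backward orbit tending to $\alpha$. There are also bi-infinite orbits $Q_t$ that avoid $0$, come from $\alpha$, land on $\alpha$, and have $Q_0$ arbitrarily small: take for $Q_0$ a preimage of $-O_3$. We have $Q_t^2-O_t^2\simeq Q_0^2\Pi_t$ until this difference is of order one. Thus $E[Q]-b_M$ is positive and of order $Q_0^2|\ln|Q_0||$. Fix $Q$ with $E[Q]-b_M<\delta(\alpha^2-b_M)$, and fix $j$ with $Q_{2j}=\alpha$.

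For large even $k$, form a closed sequence of length $2k$ from the critical orbit, then $Q$ with $Q_0$ at time $k-j$, then the backward orbit of $0$. Its jumps are $O(|\lambda|^{-k})$, and backward iteration along it contracts exponentially. Since $J\ne0$, it is shadowed by a cycle through $0$ at some $b_k\to b_M$.

Put $S$, with weight $w$, on this cycle, and $D$, with weight $1-w$, $k+j$ steps ahead. In the presence of coupling, each critical value must equal the point obtained by backward iteration. These two conditions are
\begin{eqnarray*}
b-b_k+K[wb_M+(1-w)\alpha^2+o(1)]&=&0,\\
b-b_k+K[wE[Q]+(1-w)b_M+o(1)]&=&0,
\end{eqnarray*}
as $k\to\infty$ and $K\to0$. They have a solution $b^*(K)$, $w^*(K)$, analytic in $K$, with $w^*>1-\delta$.

We choose $K=\ell/(k|\lambda|^k)$. From now on $\Pi_t$ is the product of slopes along the cycle of the group considered, and $\Lambda_0=\Pi_{2k-1}$. The two groups have the same $\Pi_t$ up to a factor $1+O(kK)$, and $|\Pi_t|$ is of order $|\lambda|^t$. If an element deviates from its cycle by $d_t$ at phase $t$, set $z=\Lambda_0d_0$ and $\hat z_t=\Lambda_0^2d_t/\Pi_{t-1}$. Then $\hat z_{2k}$ is the next value of $z$, and exactly
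\[
\hat z_1=z^2+\Lambda_0^2\delta b_0,\qquad\hat z_{t+1}=\hat z_t+\Lambda_0^2\,{d_t^2+\delta b_t\over\Pi_t},
\]
where $\delta b_t$ is the change of $b+Km$.

The terms $d_t^2$ add up to $O(1/\Lambda_0)$, and the deviations of the element's own group contribute $O(kK)$. The other group, at phase $t'$, contributes per step its weight times $K(\Pi_{t'}/\Pi_t)\langle\hat z\rangle$. This is negligible when $t'<t$. When $t'>t$, the ratio is a fixed nonzero multiple of $\lambda^k$, except near the ends of that stretch. So $\hat z$ picks up a multiple of the other group's mean during the first half of the cycle, and is constant up to $o(1)$ during the second half. Finally, shifts of $b$ and $w$ contribute
\begin{eqnarray}
\label{eq:par}
b_S&=&J\Lambda_0^2[b-b^*+K(w-w^*)(b_M-\alpha^2)],\nonumber\\
b_D&=&J\Lambda_0^2[b-b^*+K(w-w^*)(E[Q]-b_M)] .
\end{eqnarray}
Sampling every $2k$ steps, and writing $\zeta$ for the variable $\hat z$ of $D$, we obtain
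\begin{eqnarray}
\label{eq:net}
z_i'&=&z_i^2+b_S+\nu_1\ell\langle\zeta\rangle+o(1),\nonumber\\
\zeta_r'&=&\zeta_r^2+b_D+\nu_2\ell\langle z'\rangle+o(1),
\end{eqnarray}
with nonzero constants $\nu_1,\nu_2$. The errors are analytic. They vanish as $k\to\infty$ uniformly in $N$ and on bounded complex sets of variables and parameters, hence with all derivatives. We shall take $\ell$ small, and then fix $k$ so large that they are negligible compared with $\ell^4$.

In the second step we renormalize (\ref{eq:net}). Take $b_S$ near $-2$. Take $b_D$ in a small interval, independent of $\ell$, around $-1.75488$. At that value $\zeta^2+b_D$ has a superstable 3-cycle, with slopes
\[
s_0=0,\qquad s_1=-3.5098,\qquad s_2=2.6494 .
\]
Let $D$ consist of three clusters, with relative weights $w_0,w_1,w_2$ and with $\zeta_r(n)$ near the point of phase $r+n$.

Let $S$ make flights from near $0$ back to near $0$, lasting $\tau=\tau_1+\tau_2$ steps, with $\tau$ a multiple of 3. We prescribe $z<0$ at step 1, $z>0$ from step 2 to $\tau_1$, and $z<0$ afterwards. The group thus lingers first near the fixed point $2$ and then near $-1$. Along the flight $1.5<|2z|<4.1$. In suitable phase-dependent norms the map of the $\zeta_r$ contracts by $1/40$ per step, and the couplings are $O(\ell)$.

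Solving for $z$ backward and for $\zeta$ forward is therefore a contraction. It gives a unique flight for final values $z_i(\tau)$ and initial values $\zeta_r(1)$ in small fixed complex discs:
\[
z_i(1)=\Psi_i(z(\tau),\zeta(1)),\qquad\zeta(\tau)=Z(z(\tau),\zeta(1)).
\]
These functions are analytic and bounded, uniformly in $\tau$ and $N$. Let $\zeta^*$ be the value of $\zeta(1)$ that recurs in the next flight when all $z_i(\tau)=0$. Let $\Lambda$ be the product of the one-element slopes of $S$ along that flight.

The cone $\max|\delta z_i|\ge|\delta\zeta|$ is forward invariant. Inside it, $\delta z$ grows at each step by $|2z|$, up to an error as small as we please. Outside it, $\delta\zeta$ contracts by $1/20$. Hence
\begin{equation}
\label{eq:cone}
|\partial_z\Psi|\le C|\Lambda|^{-3/4},\qquad|\partial_\zeta Z|\le C\,20^{-\tau}\le C\Lambda^{-2}.
\end{equation}
The same cone estimates, applied to differences, show that the two ends of the flight converge as $\tau_1,\tau_2\to\infty$. By symmetry, the linear part of $\Psi_i$ in $z$ has the form $(z_i+\theta\langle z\rangle)/\Lambda$. Here $1+\theta$ is the ratio of $\Lambda$ to the expansion of the group as a whole. It is a product of $\tau-1$ factors $1+O(\ell)$.

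Let a flight with $\zeta(1)=\zeta^*$ end at the points $z_i$, and apply (\ref{eq:net}) once more. The map (\ref{eq:u}) is even. So the image of $z_i$ equals that of a test element at $0$, plus $\Gamma z_i^2+O(|z|^3)$, with $\Gamma\simeq1$. Subtract $\Psi(0,\zeta')$ from the image of the test element. The difference is symmetric in the $z_i$, so it has an expansion
\[
M+L\langle z\rangle+\kappa\langle z^2\rangle+\beta\langle z\rangle^2+O(|z|^3).
\]
The coefficients do not depend on the number of elements, since replicating all the elements changes nothing. They converge with their derivatives as $\tau_1,\tau_2\to\infty$.

Set $y=\Gamma\Lambda z$, and $U=|\Lambda|^{1/2}(\zeta(1)-\zeta^*)$ for the flight just ended. Matching consecutive flights, and using (\ref{eq:cone}) with Cauchy's estimates, we find $U'=O(|\Lambda|^{-1/2})$ and
\begin{eqnarray*}
y_i'+\theta\langle y'\rangle&=&y_i^2+\Gamma\Lambda^2M+\Lambda L\langle y\rangle\\
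&&+\,(\kappa\langle y^2\rangle+\beta\langle y\rangle^2)/\Gamma+O(|\Lambda|^{-1/2}).
\end{eqnarray*}
Suppose that $L=0$, that $\theta$ is small, and that $\hat b=\Gamma\Lambda^2M/(1+\theta)$ is bounded. Then this equation can be solved for $y'$, giving
\begin{equation}
\label{eq:free}
y_i'=y_i^2+\hat b+{(\kappa-\Gamma\theta)\langle y^2\rangle+\beta\langle y\rangle^2\over\Gamma(1+\theta)}+O(|\Lambda|^{-1/2}).
\end{equation}
The errors are analytic on bounded sets, so their derivatives obey the same bound. Each flight determines the next, so stability of a cycle in $(y,U)$ implies stability of the corresponding cycle of (\ref{eq:net}). The group $S$ thus becomes a set of uncoupled maps when
\begin{equation}
\label{eq:four}
M=L=\beta=0,\qquad\kappa=\Gamma\theta .
\end{equation}

The third step is to solve (\ref{eq:four}). We begin with $\tau_1=\tau_2=\infty$ and expand in $\ell$. At $\ell=0$ and $b_S=-2$, the approach to $z(0)=0$ is given by $z(n-1)=-\sqrt{2+z(n)}$. The derivatives $e(n)=\partial z(n)/\partial z(0)$ vanish for $n>0$, while $e(0),\dots,e(-5)$ are
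\[
1,\ -0.3536,\ 0.2310,\ -0.1039,\ 0.0551,\ -0.0268 .
\]
A unit change of the constant term at step $n\ge0$ changes $M$ by $G_n$, where $G_0=1$ and $G_n=-4^{-n}$ for $n\ge1$. In particular $\partial M/\partial b_S=2/3$.

Apart from terms in $\langle z^2\rangle$, the cluster $r$ is displaced by $\nu_2\ell\,p_r\langle z\rangle+(\nu_2\ell)^2q_r\langle z\rangle^2$, where
\begin{eqnarray*}
p_r(n+1)&=&s_{r+n}\,p_r(n)+e(n+1),\\
q_r(n+1)&=&s_{r+n}\,q_r(n)+p_r(n)^2 .
\end{eqnarray*}
The curvature of the backward branches acts on each element separately, so at this order it enters $\kappa$ and not $\beta$. Hence
\begin{eqnarray*}
L&=&\nu_1\nu_2\ell^2\sum_rw_rL_r+O(\ell^3),\\
\beta&=&\nu_1\nu_2^2\ell^3\sum_rw_r\beta_r+O(\ell^4),
\end{eqnarray*}
with $L_r=\sum_{n\ge0}G_np_r(n)$ and $\beta_r=\sum_{n\ge0}G_nq_r(n)$. At the superstable parameter these sums are finite, because $s_0=0$. Using also $ds_r/db_D=(-11.299,\,2,\,-5.020)$, one finds
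\begin{eqnarray*}
L_r&=&(-2.084,\ 2.459,\ 0.757),\\
\beta_r&=&(1.206,\ 3.123,\ -0.570),\\
\partial L_r/\partial b_D&=&(40.38,\ -35.21,\ -6.81).
\end{eqnarray*}
The cross product of the first two vectors is proportional to $(3.77,\,0.28,\,9.47)$. Both weighted sums therefore vanish, nondegenerately, at the {\it positive} weights
\[
w_r=(0.279,\ 0.020,\ 0.701).
\]
At these weights $\sum w_r\,\partial L_r/\partial b_D\simeq5.8\ne0$.

By the implicit function theorem, $M=L=\beta=0$ determines $b_S$ and the $w_r$ as functions of $(b_D,\ell)$, with $b_S=-2+O(\ell)$. Call this surface $\Sigma$. Now $\ell$ fixes $\epsilon$, and by (\ref{eq:par}) $b-b^*$ is a combination of $b_S$ and $b_D$ with positive coefficients. So $\Sigma$ projects locally diffeomorphically onto the $(a,\epsilon)$ plane.

We also need $a$ and $\epsilon$ to control $M$ and $L$ independently at fixed weights. By (\ref{eq:par}), the derivative of $b_D-b_S$ with respect to $\ln K$ at fixed $w$ is
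\[
\chi=(1+o(1))(b_D-b_S)-F(K),
\]
where $F$ does not depend on $b_D$. By moving $b_D$ within its interval we can make $|\chi|$ exceed a constant independent of $\ell$. Along $M=0$, the derivative of $L/(\nu_1\nu_2\ell^2)$ is then
\[
\chi\sum_rw_r\,\partial L_r/\partial b_D+O(\ell)(1+|\chi|)\ne0 .
\]
We restrict $\Sigma$ to a small piece where this holds, and let $\Omega$ be its projection.

It remains to treat the last condition in (\ref{eq:four}). The flight spends most of its time near two periodic saddles, so
\[
\ln(1+\theta)=\tau_1R_1+\tau_2R_2+o(\tau).
\]
Near a fixed point of slope $X$, first-order perturbation theory gives the rate $-\nu_1\nu_2\ell^2R(X)+O(\ell^3)$, where
\[
R(X)=\sum_{n\ge0}{T_n\over X^{n+1}}={X^2+T_1X+T_2\over X^3-s_0s_1s_2}.
\]
Here $T_n$ is the mean product of $n$ consecutive slopes $s_r$. The two saddles have $X=4$ and $X=-2$, and
\[
R(4)\simeq0.184,\qquad R(-2)\simeq-0.184 .
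\]
The logarithmic derivatives of these two numbers with respect to $b_D$ are $0.94$ and $0.72$. Thus $R_1/R_2$ is negative, and it is not constant on any open part of $\Sigma$.

Let $W\subset\Omega$ be any small open disc. We can choose $\tau_1/\tau_2$ so that $\tau_1R_1+\tau_2R_2$ takes values of both signs, of order $\tau$, over $W$. For large $\tau$ the equations $M=L=\beta=0$ define a surface close to $\Sigma$. By continuity it contains a point over $W$ at which all of (\ref{eq:four}) holds.

In the last step we make the weights rational. The weights of $S$ and of the three clusters of $D$ have three independent components. Put ${\cal Q}=e^{\tau/100}$. By Dirichlet's theorem they can be approximated, with a common denominator $N_0\le{\cal Q}$, to within $1/(N_0{\cal Q}^{1/3})$. Let $N$ be the least multiple of $N_0$ that is at least ${\cal Q}^{1/6}$. Then the error is at most $4N^{-4/3}$, while $\tau=O(\ln N)$ and $|\Lambda|^{-1/2}\le N^{-20}$.

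With these weights, we restore $M=L=0$ by moving $(a,\epsilon)$ by $O(N^{-4/3})$. The function $\ln(1+\theta)$ is analytic and $O(\tau)$ on a fixed complex neighborhood, so its gradient is $O(\tau)$. Therefore
\[
|\beta|+|\kappa-\Gamma\theta|\le CN^{-4/3}\ln N .
\]
This bound survives a further displacement of order $\Lambda^{-2}$ along $L=0$, which makes $\hat b$ sweep a neighborhood of $-7/4$.

Take $p=\lfloor N^{3/5}\rfloor$ and $y^\circ=P_0$. Let $g$ be the third iterate of (\ref{eq:free}), without the error term, for a test element when all the others start at $P_0$. Choose $\hat b$ so that $g$ has the cycle $Y_n$. The full third iterate then has the form (\ref{eq:sys}), and (\ref{eq:hyp}) holds with $\sigma=CN^{-4/3}\ln N$. Since $\sigma p^2\ln p\to0$, every partition of the $wN$ elements of $S$ into at most $p$ parts is realized by a stable orbit. The three clusters of $D$ are stable to splitting, being near a superstable cycle, and their sizes are the same for all these orbits.

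By transposing Young diagrams, the partitions with more than $p$ parts number at most $N{\cal N}_p(wN-p)$. This is $o({\cal N}_p(wN))$ by (\ref{eq:hr}). Since $w>1-\delta$, we have obtained (\ref{eq:main}) at a point of $W$, with $N$ as large as we wish. Finitely many stable orbits persist, with their cluster structures, under small changes of $a$ and $\epsilon$. For each $n$, the parameters at which (\ref{eq:main}) holds for some $N\ge n$ therefore contain an open dense subset of $\Omega$. Intersecting over $n$ proves the first result.

To summarize, a network of identical logistic maps can support, at fixed coupling, essentially as many macroscopic states as the arithmetic of partitions allows. Neither the exponent $1/2$ nor the constant $c_{max}$ in the bound of Ref. \cite{CFV} can be lowered for this count. There is no conflict with the power law of Ref. \cite{MBM}, because the basins constructed here may be extremely small. It remains open whether the square-root law holds for every large $N$ on an open set of parameters, and whether it holds for chaotic attractors or for the weighted entropy $S(N)$.

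\end{multicols}
\end{document}
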